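\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\wti}{\widetilde}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[Spectral $\zeta$-functions of quasi-regular operators]{A characterization of the spectral $\zeta$-functions of quasi-regular Sturm--Liouville operators}
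\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34A55, 34B24, 34L20. Secondary: 11M41, 30C20.}
\keywords{$\zeta$-function, quasi-regular Sturm--Liouville operators, discriminants, comb maps, natural boundaries.}

\begin{abstract}
We determine which functions are spectral $\zeta$-functions of quasi-regular Sturm--Liouville operators that are bounded from below. The description is exact for coupled boundary conditions. For arbitrary self-adjoint extensions it holds modulo entire functions, and so it accounts for all singularities in the complex plane. The main ingredient is a Marchenko--Ostrovskii theorem for coefficients that are merely integrable. As applications, we show that $s=1/2$ can be a branch point or lie on a natural boundary, and that a logarithmic correction to Weyl's law can have only one sign. This answers a question of Fucci, Piorkowski, and Stanfill.
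\end{abstract}

\maketitle

\section{Introduction}

Functional determinants, Casimir energies, and heat kernel coefficients are all read off from a spectral $\zeta$-function outside its half-plane of convergence. It is therefore important to know how far such a function can be continued and which singularities it can have. For regular Sturm--Liouville operators with smooth coefficients the continuation is meromorphic with simple poles \cite{FGKS21}, while singular operators can produce branch points \cite{KLP06}.

Fucci, Piorkowski, and Stanfill \cite{FPS24} studied all self-adjoint extensions of quasi-regular operators that are bounded from below. They represented the $\zeta$-function as an integral of a characteristic function in the strip $1/2<\Re(s)<1$. Assuming an asymptotic expansion of that function, they continued it to the left and found a simple pole at $s=1/2$ \cite[Thm.~3.6, Assumption 4.3, Lemma 4.4]{FPS24}. They asked whether this assumption can fail, for instance through a term $n^2(\ln n)^{-\gamma}$ in the eigenvalue asymptotics. The representation has since been extended to complex sequences \cite{FPS25}, to resolvents in Schatten classes \cite{FPS26}, and to point interactions \cite{FS26}. In these works the continuation itself still depends on an asymptotic expansion.

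The aim of this paper is to describe the whole class of these $\zeta$-functions, with no further assumption. Call a sequence $0<\lambda_1<\lambda_2<\cdots$ admissible if, for some $L>0$,
\begin{equation}\label{intro}
\lambda_n=(\pi n/L)^2[1+o(1)]\quad\text{and}\quad
\inf_{n\in\N}\ \max_{\lambda_n\le z\le\lambda_{n+1}}\ \prod_{j=1}^\infty\Big|1-\frac z{\lambda_j}\Big|>0 .
\end{equation}
Our main result, Theorem \ref{tmain}, states that modulo entire functions the spectral $\zeta$-functions of quasi-regular operators are precisely the series $\sum_n\lambda_n^{-s}$ over admissible sequences. For coupled boundary conditions Theorem \ref{tcoupled} identifies the spectra themselves. In $\Re(s)>0$ the result becomes very explicit: up to a zero-free factor, the singular parts of $(2s-1)\zeta(s)$ are exactly those of Laplace transforms of finite positive measures (Theorem \ref{tlaplace}).

To prove this one has to construct an operator with a prescribed discriminant. Marchenko and Ostrovskii \cite{MO75} solved that problem for $L^2$-potentials, and Korotyaev solved it for impedances with square integrable logarithmic derivative \cite{Ko00} and for $H^{-1}$-potentials \cite{Ko03}. In those classes $\sqrt{\lambda_n}-\pi n/L$ is bounded, so nothing unusual happens in $\Re(s)>0$. At the other extreme are Krein's periodic strings \cite{Kr53} and the reflectionless canonical systems of Bessonov, Luki\'c, and Yuditskii \cite{BLY}. Their coefficients are measures, which may have singular parts, so they need not define Sturm--Liouville operators. The difficulty is to find a solution without singular part. We do this by averaging over finite-gap isospectral tori. As in Flaschka, Forest, and McLaughlin \cite{FFM80}, the averages are expressed by Abelian differentials, and the new step is a bound on them that is independent of the genus. The difficulty is real: for separated boundary conditions we exhibit a spectrum of a finite string that belongs to no quasi-regular operator.

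Section \ref{s2} fixes the setting, and Section \ref{s3} solves the inverse problem for the discriminant. Section \ref{s4} contains the characterization of the $\zeta$-functions, and Section \ref{s5} treats their continuation to $\Re(s)>0$. Examples are given in Section \ref{s6}, followed by some concluding remarks. The classical results on Hill's equation that we use are stated in Appendix \ref{app}.

Throughout, a dot denotes $d/dz$, $\C_+$ is the open upper half-plane, and $c,C$ are constants that may change from line to line. We write $Z_1\equiv Z_2$ if $Z_1-Z_2$ extends to an entire function.

\section{Self-adjoint quasi-regular Sturm--Liouville operators}\label{s2}

We work in the setting of \cite{FPS24}.

\begin{hypothesis}\label{h}
Let $p,q,r$ be real-valued on $(a,b)\subseteq\R$, with $p,r>0$ a.e.\ and $1/p,q,r\in L^1_{loc}((a,b))$. The expression
\[
\tau=\frac1{r(x)}\Big[-\frac d{dx}p(x)\frac d{dx}+q(x)\Big]
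\]
is limit circle at both endpoints, and its minimal operator in $L^2((a,b);r\,dx)$ is bounded from below.
\end{hypothesis}

This includes the regular case $1/p,q,r\in L^1((a,b))$. Let $\wti g,\wti g^{\,\prime}$ be the generalized boundary values of \cite[App.~A]{FPS24}; in the regular case we take $g$ and $g^{[1]}=pg'$. Each self-adjoint extension $T_{A,B}$ is either a separated extension $T_{\alpha,\beta}$, with one real boundary condition at each endpoint, or a coupled extension $T_{\varphi,R}$, defined by
\[
\big(\wti g(b),\wti g^{\,\prime}(b)\big)^\top=e^{i\varphi}R\,\big(\wti g(a),\wti g^{\,\prime}(a)\big)^\top,\qquad \varphi\in[0,\pi),\ R\in SL(2,\R).
\]
Let $M(z)$ be the matrix that maps the boundary values at $a$ of a solution of $\tau y=zy$ to those at $b$. We put
\[
\Delta_R(z)=\tfrac12\operatorname{tr}\big(R^{-1}M(z)\big),\qquad L=\int_a^b\sqrt{r(x)/p(x)}\,dx,
\]
and call $\Delta_R$ the discriminant. The following facts can be found in \cite[Sects.~2, 3]{FPS24} and \cite[Chs.~2--4, 8, 10]{Ze05}.

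\smallskip\noindent
$(a)$ Dividing by a suitable positive function turns $\tau$ into a regular expression with the same $r/p$, and turns the generalized boundary values into ordinary ones. In particular, $0<L<\infty$.

\smallskip\noindent
$(b)$ Each $T_{A,B}$ has discrete spectrum $\lambda_1\le\lambda_2\le\cdots$ with $\lambda_n=(\pi n/L)^2[1+o(1)]$. The counting functions of two extensions differ by at most $2$.

\smallskip\noindent
$(c)$ The eigenvalues, with multiplicity, are the zeros of an entire function $F_{A,B}$ of order $1/2$. One has $F_{\varphi,R}=2e^{i\varphi}(\cos\varphi-\Delta_R)$. In the separated case the eigenvalues are simple, and $F_{\alpha,\beta}$ is a constant multiple of the Wronskian of $\phi_a(z,\cdot)$ and $\phi_b(z,\cdot)$. These are solutions with real, nonzero, $z$-independent initial data that satisfy the boundary condition at $a$ and at $b$, respectively.

\begin{definition}
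Let $\cS_L$ be the set of nondecreasing real sequences $\Lambda=\{\lambda_n\}_{n\in\N}$ with $\lambda_n=(\pi n/L)^2[1+o(1)]$. If $m_0$ terms of $\Lambda\in\cS_L$ vanish, put
\[
F_\Lambda(z)=z^{m_0}\prod_{\lambda_n\ne0}\Big(1-\frac z{\lambda_n}\Big),\qquad
\zeta_\Lambda(s)=\sum_{\lambda_n\ne0}\lambda_n^{-s},\qquad
h_n(\Lambda)=\max_{[\lambda_n,\lambda_{n+1}]}|F_\Lambda| .
\]
We call $\Lambda$ admissible if $\inf_nh_n(\Lambda)>0$. We denote by $\cD_L$ the set of functions $CF_\Lambda$ with $\Lambda\in\cS_L$, $C\in\R$, and $|C|h_n(\Lambda)\ge1$ for all $n$.
\end{definition}

If $\Lambda$ is the spectrum of $T_{A,B}$, then $\zeta(s;T_{A,B})=\zeta_\Lambda(s)$, and $F_{A,B}$ is a constant multiple of $F_\Lambda$ by Hadamard's theorem. The branch of $\lambda_n^{-s}$ for $\lambda_n<0$ plays no role below. The zeros of $\dot F_\Lambda$ are real, and they can be listed as $c_n\in[\lambda_n,\lambda_{n+1}]$ with $|F_\Lambda(c_n)|=h_n(\Lambda)$.

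We shall use the following observation twice. \emph{If $\Lambda$ is positive and strictly increasing, and $h_n(\Lambda)\ge n^{-C}$ for large $n$, then $\Lambda$ becomes admissible after finitely many points of $(0,\lambda_1)$ are adjoined.} Indeed, each new point multiplies $F_\Lambda$ by a linear factor.

Our first lemma is a form of the representation \cite[Thm.~3.6]{FPS24}.

\begin{lemma}\label{lmellin}
For $\Lambda\in\cS_L$, $C\neq0$, and $t_0>\max(0,-\lambda_1)$,
\[
\zeta_\Lambda(s)\equiv\frac{s\sin(\pi s)}\pi\int_{t_0}^\infty t^{-s-1}\ln|CF_\Lambda(-t)|\,dt .
\]
\end{lemma}
\begin{proof}
Sum the identity $\lambda^{-s}=\pi^{-1}s\sin(\pi s)\int_0^\infty t^{-s-1}\ln(1+t/\lambda)\,dt$ over the positive terms of $\Lambda$, for $1/2<\Re(s)<1$. The integral over $(0,t_0)$ continues meromorphically to $\C$. So do the integrals over $(t_0,\infty)$ that come from $C$ and from the nonpositive terms. Their poles lie in $\Z$ and are simple, except for a possible double pole at $0$. All are cancelled by $s\sin(\pi s)$.
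\end{proof}

\begin{lemma}\label{lzeros}
Let $\Lambda\in\cS_L$ with $\lambda_1>0$, and let $f=t+CF_\Lambda$ with $t,C\in\R$. Suppose that $(-1)^n\sgn(C)f(c_n)>0$ for all $n$. Then $f$ has one simple zero in each interval $(c_{n-1},c_n)$, where $c_0=-\infty$, and no other zeros.
\end{lemma}
\begin{proof}
Let $F_N(z)=\prod_{j\le N}(1-z/\lambda_j)$. For $n<N$ the omitted factors lie in $[0,1]$ at $c_n$, so $(-1)^nF_N(c_n)\ge(-1)^nF_\Lambda(c_n)\ge0$. Hence the polynomial $t+CF_N$ has one zero in each of the $N$ intervals into which $c_1,\dots,c_{N-1}$ divide $\R$. Since $f$ changes sign in each $(c_{n-1},c_n)$, the claim follows from Hurwitz's theorem.
\end{proof}

\begin{lemma}\label{lsep}
Let $\tau$ be regular and let $\Lambda$ be the spectrum of $T_{\alpha,\beta}$. For all eigenvalues $\lambda\ge1$ and $e\in\{a,b\}$,
\[
c\le\sup_x\big(|\phi_e(\lambda,x)|+|\phi_e^{[1]}(\lambda,x)|\big)\le C\lambda^2|\dot F_\Lambda(\lambda)|,
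\]
with $c,C>0$ independent of $\lambda$.
\end{lemma}
\begin{proof}
The lower bound comes from the initial data. By the closed graph theorem, $\sup(|g|+|g^{[1]}|)\le C(\|g\|+\|\tau g\|)$ on the maximal domain. The supremum is therefore at most $C\lambda\|\phi_e\|$, and in particular $\|\phi_e\|\ge c/\lambda$. By Lagrange's identity, the $z$-derivative of the Wronskian at $\lambda$ is $\pm\int_a^b\phi_a\phi_b\,r\,dx$. This equals $\pm\|\phi_a\|\|\phi_b\|$ because the two solutions are proportional. Thus $\|\phi_e\|\le C\lambda|\dot F_\Lambda(\lambda)|$.
\end{proof}

\section{The inverse problem for the discriminant}\label{s3}

\begin{theorem}\label{tdisc}
Let $L>0$. A function $\Delta$ is the discriminant $\Delta_R$ of an expression satisfying Hypothesis \ref{h} with $\int_a^b\sqrt{r/p}\,dx=L$ if and only if $\Delta\in\cD_L$. In that case one can choose $R=\pm I$ and, for some $E_0\in\R$ and $w>0$,
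\begin{equation}\label{imp}
\tau=-\frac1w\frac d{dx}w\frac d{dx}+E_0\ \text{ on }(0,L),\qquad w,\,1/w\in L^2((0,L)).
\end{equation}
\end{theorem}

Changing the sign of $R$ changes the sign of $\Delta_R$, and adding a constant to $\tau$ translates its argument. By these two operations every $\Delta\in\cD_L$ can be \emph{normalized}, meaning that its zeros are positive and $\Delta(0)=1$.

We shall approximate a normalized $\Delta$ by finite-gap discriminants and choose for each of them a weight that is bounded in $L^2$, together with its inverse. In the next two subsections we fix a comb with $g\ge1$ pairs of slits and use the notation $\Theta$, $E_j^\pm$, $D$, $\mu_j$, $f_j$ of Theorem \ref{tA2}.

\subsection{Averages over the isospectral torus}
On the torus $(\R/2\pi\Z)^g$ define
\[
w(\omega)=\prod_{j=1}^g\frac{\mu_j}{(E_j^-E_j^+)^{1/2}} .
\]

\begin{lemma}\label{lw}
If $\omega(x)$ solves \eqref{dub}, then the expression \eqref{imp} with weight $w(\omega(x))$ and $E_0=0$ has discriminant $\Delta_I(z)=\cos\Theta(\sqrt z)$.
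\end{lemma}
\begin{proof}
Let $Q$ be the potential of Theorem \ref{tA2}, and let $\psi>0$ be the $L$-periodic solution of $\psi''=Q\psi$. Let $s(z,x)$ be the value at $x+L$ of the solution of $-f''+Qf=zf$ with $f(x)=0$, $f'(x)=1$. The zeros of $s(\cdot,x)$ are the Dirichlet eigenvalues on $(x,x+L)$, and $s(-y^2,x)\sim e^{Ly}/(2y)$ as $y\to\infty$. Hence
\[
s(z,x)=s(z,0)\prod_{j=1}^g\frac{\mu_j(x)-z}{\mu_j(0)-z}.
\]
Since $s(0,x)=\psi(x)^2\int_0^L\psi^{-2}$, we may scale $\psi$ so that $\psi^2=w$. The substitution $f=\psi y$ leads to $-(wy')'=zwy$. It is periodic, so it preserves the trace of the monodromy matrix.
\end{proof}

Let $\langle\,\cdot\,\rangle$ denote the mean with respect to the measure
\[
\prod_{i<j}(\mu_j-\mu_i)\prod_j\frac{d\omega_j}{f_j(\mu_j)} .
\]
The product of its density and the $j$th component of the vector field \eqref{dub} does not depend on $\omega_j$. The measure is therefore invariant under the flow. In the variables $\mu_j\in(E_j^-,E_j^+)$ it is a multiple of $\prod_{i<j}(\mu_j-\mu_i)\prod_j|\mu_jD(\mu_j)|^{-1/2}d\mu_j$. For $n\in\Z$ set
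\[
\kappa_n=\frac{\langle w^{n+1}\rangle}{\langle w^n\rangle},\qquad
P_n(z)=\frac{\big\langle w^n\prod_j(z-\mu_j)\big\rangle}{\langle w^n\rangle}.
\]
The polynomial $P_n$ is monic of degree $g$, and
\begin{equation}\label{per}
\int_{E_j^-}^{E_j^+}\frac{\lambda^nP_n(\lambda)}{|\lambda D(\lambda)|^{1/2}}\,d\lambda=0,\qquad 1\le j\le g .
\end{equation}
Indeed, inserting the definition of $P_n$ produces the Vandermonde determinant of $\mu_1,\dots,\mu_g,\lambda$. It is antisymmetric in $\mu_j$ and $\lambda$, and these two variables are integrated over the same interval with the same weight.

Let $G$ be the union of the $2g$ real intervals on which $k^2\in\bigcup_j[E_j^-,E_j^+]$. On $\C\setminus G$ take the even branch $D(k^2)^{1/2}\sim k^{2g}$. By \eqref{per} and evenness, the function
\begin{equation}\label{Om}
\Omega_n'(k)=\frac{k^{2n}P_n(k^2)}{D(k^2)^{1/2}}
=\begin{cases}k^{2n}[1+O(k^{-2})],&k\to\infty,\\ \kappa_nk^{2n}[1+O(k^2)],&k\to0,\end{cases}
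\end{equation}
has a single-valued odd primitive $\Omega_n$ on $\C\setminus(G\cup\{0\})$. It is real on the real axis outside $G$. On the two sides of each interval of $G$ its values are $C\pm iv_n(t)$, where $C$ is a real constant and $v_n$ vanishes at the endpoints. Moreover, $\Omega_0=\Theta/L$. To see this, note that $P_0$ and the polynomial $P$ of Theorem \ref{tA2} differ by a polynomial of degree less than $g$ that has a zero in every gap.

\begin{lemma}\label{lmom}
One has $\langle w^2\rangle=\langle w^{-2}\rangle=\kappa_0\kappa_1$.
\end{lemma}
\begin{proof}
Let $n\ge0$. Across an interval of $G$ the function $\Omega_n\Omega_{-n-1}'$ jumps by $2iCv_{-n-1}'$, whose integral over that interval is zero. Its integrals over a small and a large circle about $0$ therefore agree. By \eqref{Om} this says $\kappa_n\kappa_{-n-1}=1$. Now use $\langle w^2\rangle=\kappa_0\kappa_1$ and $\langle w^{-2}\rangle=(\kappa_{-1}\kappa_{-2})^{-1}$.
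\end{proof}

\subsection{A bound independent of the genus}

\begin{proposition}\label{pkey}
If $y_0>0$ and $\Im\Omega_0(iy_0)\le(1+10^{-8})y_0$, then
\[
\kappa_1\le1+216\,\big(1+2y_0^2/E_1^-\big)(\kappa_0-1).
\]
\end{proposition}
\begin{proof}
By scaling we may take $y_0=1$. Write $k=x+iy$ and $\rho=1+|k|$. For $n=0,1$ put $v_n=\Im\Omega_n$ in $\C_+$, and extend it by $v_n(\bar k)=v_n(k)$. These functions are continuous on $\C$ and even on $\R$. They vanish on $\Sigma=\overline{\R\setminus G}$ and, by reflection, are harmonic off $\Sigma$. The function $v_0=\Im\Theta/L$ is nonnegative, and
\begin{equation}\label{pois}
v_0(k)=y+\frac1\pi\int_\R\frac{y\,v_0(t)}{|t-k|^2}\,dt,\qquad y>0 .
\end{equation}
Consequently $v_0\ge|y|$, and
\[
\eps:=\frac1\pi\int_\R\frac{v_0(t)}{1+t^2}\,dt\le10^{-8},\qquad \frac1\pi\int_\R\frac{v_0(t)}{t^2}\,dt=\kappa_0-1 .
\]

\emph{Step 1.} We claim that
\begin{equation}\label{small}
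v_0(k)-y\le8\sqrt\eps\,\rho,\qquad y>0 .
\end{equation}
Since $|t-i|\le|t-k|+\rho\le2\rho|t-k|/y$, formula \eqref{pois} gives $v_0(k)-y\le4\eps\rho^2/y$. This proves \eqref{small} for $y\ge y_1:=4\sqrt\eps\,\rho$.

Next, $\Omega_0'$ is the product, over the intervals $[e^-,e^+]$ of $G$, of factors $(k-c)[(k-e^-)(k-e^+)]^{-1/2}$ with $c\in(e^-,e^+)$. The argument of such a factor is in modulus at most half the angle under which its interval is seen from $k$. Hence $\partial_yv_0=\Re\Omega_0'>0$ in $\C_+$. For $y<y_1$ we obtain
\[
v_0(k)\le v_0(x+iy_1)\le y_1+4\eps(2\rho)^2/y_1=8\sqrt\eps\,\rho .
\]

\emph{Step 2.} Choose $\gamma\in\R$ so that $v=v_1+\gamma v_0$ vanishes at $i$, and let $S=\sup_\C|v(k)|/\rho^3<\infty$. We claim that
\begin{equation}\label{bar}
|v(t)|\le108\,S\,(1+t^2)\,v_0(t),\qquad t\in\R .
\end{equation}
The argument is in the spirit of Benedicks \cite{Be80}. Put $\ell=1+|t|$. On the square $|x-t|\le\ell$, $|y|\le\ell$ one has $|v|\le B:=27S\ell^3$. Consider
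\[
\Phi(k)=B\,\frac{(x-t)^2-y^2}{\ell^2}+\frac{2B}\ell\,v_0(k).
\]
This function is harmonic off $\Sigma$ and nonnegative on $\Sigma$. Because $v_0\ge|y|$, it is at least $B$ on all four sides of the square. The maximum principle gives $|v(t)|\le\Phi(t)=54S\ell^2v_0(t)$, and \eqref{bar} follows.

\emph{Step 3.} By \eqref{Om}, $v-\frac13\Im k^3$ is a multiple of $y$ plus a bounded harmonic function in $\C_+$. As $v(i)=0$,
\begin{equation}\label{rep}
v(k)=\frac13\Im(k^3+k)+\frac1\pi\int_\R v(t)\Big[\frac y{|t-k|^2}-\frac y{1+t^2}\Big]dt .
\end{equation}
For $|t|\le2\rho$ the modulus of the bracket is at most $5\rho^2y/[(1+t^2)|t-k|^2]$. By \eqref{pois}--\eqref{bar}, this range contributes at most $108S\cdot40\sqrt\eps\,\rho^3$. For $|t|>2\rho$ we use that $v$ is even and replace the bracket by its even part,
\[
\Im\frac{k(1+k^2)}{(1+t^2)(t^2-k^2)} .
\]
Its modulus is at most $2\rho^3/(1+t^2)^2$, so this range contributes at most $108S\cdot2\eps\rho^3$. Altogether $S\le\frac13+4536\sqrt\eps\,S\le\frac13+\frac12S$. Thus $S\le2/3$ and $|v(t)|\le72(1+t^2)v_0(t)$.

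\emph{Step 4.} Put $k=iy$ in \eqref{rep} and compare the coefficients of $y$ at $y=0$. This gives
\[
|\gamma|\kappa_0=\Big|\frac13+\frac1\pi\int_\R\frac{v(t)\,dt}{t^2(1+t^2)}\Big|\le\frac13+72(\kappa_0-1)\le72\kappa_0 .
\]
Hence $|v_1(t)|\le72(2+t^2)v_0(t)$. The coefficients of $y^3$ in the Poisson representation of $v_1(iy)$ give $\kappa_1=1+\frac3\pi\int_\R t^{-4}v_1(t)\,dt$. Since $t^2\ge E_1^-$ on $G$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{tdisc}}
\emph{Necessity.} By $(b)$ and $(c)$ with $\varphi=\pi/2$, one has $\Delta_R=CF_\Lambda$ with $\Lambda\in\cS_L$ and $C\in\R$. Suppose that $|\Delta_R(c_n)|<1$. Then $c_n$ is a double eigenvalue of $T_{\varphi,R}$ for some $\varphi\in(0,\pi)$, so $M(c_n)=e^{i\varphi}R$. This is impossible because $M(c_n)$ is real.

\emph{Sufficiency.} Let $\Delta\in\cD_L$ be normalized, let $\Theta$ be its comb map (Theorem \ref{tA1}), and let $u=\Im\Theta$. If the comb has no slits, take $w=1$. Otherwise, for large $N$, remove the slits with $|n|>N$. Let $\Phi_N$ map $\C_+$ conformally onto the resulting domain, with $\Phi_N(i)=\Theta(i)$ and $\Phi_N'(i)>0$. By symmetry and reflection, $\Phi_N$ preserves the positive imaginary axis, and $\Phi_N(k)=L_Nk+O(1/k)$ at infinity with $L_N>0$. By Carath\'eodory's kernel theorem, $\Phi_N\to\Theta$ locally uniformly.

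The map $\Phi_N^{-1}\circ\Theta$ sends $\C_+$ into itself and fixes $i$. Its angular derivative $L/L_N$ at infinity is therefore at most $1$. On the other hand $L_N\le\Im\Phi_N(iy)/y$ for every $y>0$, and $u(iy)/y\to L$ as $y\to\infty$. Hence $L_N\to L$, and $\Theta_N(k):=\Phi_N(Lk/L_N)$ also converges to $\Theta$.

The functions $\Delta_N(z)=\cos\Theta_N(\sqrt z)$ are canonical products with positive zeros, so $|\Delta_N(z)|\le\Delta_N(-|z|)$. By Vitali's theorem $\Delta_N\to\Delta$ locally uniformly in $\C$. For the $N$th comb,
\[
\tfrac12L^2\kappa_0^2=-\dot\Delta_N(0),\qquad 1/E_1^-\le-\dot\Delta_N(0).
\]
The inequality holds because $-\dot\Delta_N(0)$ is the sum of the reciprocal zeros of $\Delta_N$, and the first zero precedes the first gap. Thus $\kappa_0$ and $1/E_1^-$ are bounded in $N$.

Fix $y_0$ with $u(iy_0)<(1+10^{-8})Ly_0$. Proposition \ref{pkey} then applies to $\Theta_N$ for all large $N$. Together with Lemma \ref{lmom} it shows that $\langle w^2+w^{-2}\rangle\le C$ uniformly in $N$. By invariance and Fubini's theorem, some trajectory of \eqref{dub} yields a weight $w_N$ with
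\[
\int_0^L\big(w_N^2+w_N^{-2}\big)\,dx\le CL .
\]
By Lemma \ref{lw}, its discriminant is $\Delta_N$.

Pass to a subsequence along which $w_N\rightharpoonup r$ and $1/w_N\rightharpoonup\wti r$ weakly in $L^2((0,L))$. The inequality $tw_N+(tw_N)^{-1}\ge2$ gives $tr+\wti r/t\ge2$ a.e., simultaneously for all rational $t>0$. Hence $r\wti r\ge1$ a.e., and $p=1/\wti r$, $q=0$, $r$ define a regular expression.

The $m$th term of the Volterra series of $M(z)$ consists of integrals, over a simplex, of $m$-fold tensor products of the functions $w_N^{\pm1}$. These products converge weakly in $L^2$, and the term is bounded by $C(z)^m/m!$. The limiting expression therefore has discriminant $\Delta$. Finally, $(b)$ gives $\int_0^L\sqrt{r/p}\,dx=L$. Since $r/p\ge1$, this forces $p=r$ a.e. \qed

\section{The spectral \texorpdfstring{$\zeta$}{zeta}-function}\label{s4}

\subsection{Coupled boundary conditions}
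Here the spectra, and with them the $\zeta$-functions, can be described exactly.

\begin{theorem}\label{tcoupled}
Fix $\varphi\in[0,\pi)$. A nondecreasing sequence $\Lambda$ is the spectrum, with multiplicities, of $T_{\varphi,R}$ for some $R$ and some $\tau$ satisfying Hypothesis \ref{h} if and only if $\Lambda\in\cS_L$ for some $L>0$ and

\noindent$(i)$ for $\varphi\ne0$: $\Lambda$ is admissible;

\noindent$(ii)$ for $\varphi=0$: $\inf_nh_{2n-1}(\Lambda)>0$ or $\inf_nh_{2n}(\Lambda)>0$.

\noindent One can always take $\tau$ of the form \eqref{imp} and $R=\pm I$.
\end{theorem}
\begin{proof}
If $\Lambda$ is such a spectrum, then $\Delta_R-\cos\varphi=CF_\Lambda$. Since $\Delta_R\in\cD_L$, its critical values $\Delta_R(c_n)$ are alternately $\ge1$ and $\le-1$. Hence $|C|h_n\ge1-|\cos\varphi|$ for all $n$. For $\varphi=0$ one has $|C|h_n\ge2$ for every second $n$.

Conversely, after a translation we may assume $\lambda_1>0$, so that $F_\Lambda(c_n)=(-1)^nh_n$. Put $\Delta=\cos\varphi+CF_\Lambda$ with $|C|$ large. Take $C<0$ in the second alternative of $(ii)$, and $C>0$ otherwise. Then $(-1)^n\sgn(C)\Delta(c_n)\ge1$ for all $n$. By Lemma \ref{lzeros} and Hadamard's theorem, $\Delta\in\cD_L$. Now apply Theorem \ref{tdisc}.
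\end{proof}

\subsection{Arbitrary self-adjoint extensions}
The eigenvalues of a separated problem may form very tight clusters, so its spectrum need not be admissible. The next result opens these clusters without changing any singularity of the $\zeta$-function.

\begin{proposition}\label{popen}
Let $\Lambda\in\cS_L$ be strictly increasing, with $|\dot F_\Lambda(\lambda_n)|\ge n^{-C}$ for large $n$. Then $\zeta_\Lambda\equiv\zeta_{\Lambda'}$ for some positive admissible $\Lambda'\in\cS_L$.
\end{proposition}
\begin{proof}
After discarding finitely many terms we may assume $\lambda_1>2$ and $\sum_n\lambda_n^{-4}\le1$.

\emph{Step 1: opening the clusters.} The function
\[
F_\Lambda(z)\Big(1+\sum_{l}\frac{\lambda_l^{-4}}{\lambda_l-z}\Big)
\]
is entire of order at most $1/2$. It has one simple zero $\xi_n$ in each $(\lambda_n,\lambda_{n+1})$ and no others, so it is a multiple of $F_\Xi$, where $\Xi=\{\xi_n\}$. Evaluating it at $\lambda_n$ gives, with a new $C$,
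\begin{equation}\label{low}
|F_\Xi(\lambda_n)|\ge n^{-C}\quad\text{for large }n .
\end{equation}
The equation for $\xi_n$ implies $1\le\sum_{l\le n}\lambda_l^{-4}/(\xi_n-\lambda_l)$, and hence $\xi_n-\lambda_n\le1$. The terms with $\lambda_l\le\lambda_n/2$ contribute $O(1/\lambda_n)$, and the others contribute $O(\lambda_n^{-7/2})/(\xi_n-\lambda_n)$. Therefore $\xi_n-\lambda_n=O(\lambda_n^{-7/2})$.

\emph{Step 2: restoring the singularities.} Divide $\N$ into blocks $I$ by cutting between $n$ and $n+1$ whenever $\lambda_{n+1}-\lambda_n\ge2$. Let $t_I=\lambda_{\min I}$. By the asymptotics of $\Lambda$, each block is finite, $\xi_l=t_I+O(t_I^{1/2})$ for $l\in I$, and the gaps between consecutive points $\ln t_I$ tend to zero.

We compensate the moves $\lambda_n\mapsto\xi_n$, for $n=n_0,n_0+1,\dots$ in turn, by translating blocks of the points $\ln\xi_l$ rigidly. Here $n_0$ is large. Let $\eta_I$ be the total translation applied so far to the block $I$. We shall have at every stage
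\begin{equation}\label{eta}
\sum_I\#I\,|\eta_I|\,t_I^{3/2}\le2\sum_{n\ge n_0}\lambda_n^{-1}.
\end{equation}

At stage $n$ put $x=\ln\lambda_n$ and $K=\lceil x/40\rceil$. Choose $\delta=\delta_n\ge1/x$, with $\delta_n\to0$, so that every closed interval of length $\delta$ in $[x,\infty)$ contains a point $\ln t_I$. Select blocks $I_0,\dots,I_{K-1}$ with
\[
x_j:=\ln t_{I_j}\in[x+2j\delta,\,x+(2j+1)\delta].
\]
Let $\ell_j$ be the Lagrange basis polynomials for these nodes. The interval $J=[x-\delta,x+2K\delta]$ lies in $[0,2x]$. Since $|x_i-x_j|\ge|i-j|\delta$, on the complex $\delta$-neighborhood of $J$ one has
\[
\sum_j|\ell_j|\le\frac{(4K+4)^{K-1}}{(K-1)!}\le11^K .
\]
By Cauchy's estimate, $\sum_j(|\ell_j|+|\ell_j'|)\le\lambda_n^{1/10}$ on $J$.

Let $y_l$ be the current position of $\ln\xi_l$. By \eqref{eta}, $y_l=x_j+O(\lambda_n^{-1/2})$ for $l\in I_j$. For $\theta\in\R^K$ with $\|\theta\|_1\le2\lambda_n^{-4}$ define
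\[
\mathcal T(\theta)_i=\sum_j\sum_{l\in I_j}\int_{y_l}^{y_l+\theta_j/\#I_j}\ell_i(y)\,dy,\qquad
d_i=\int_{\ln\lambda_n}^{\ln\xi_n}\ell_i(y)\,dy .
\]
The bounds on $\ell_i$ and $\ell_i'$ give $\|d\|_1\le\lambda_n^{-4}$ and $\|\mathcal T(\theta)-\theta\|_1\le\frac12\|\theta\|_1$. By Brouwer's theorem the map $\theta\mapsto\theta-\mathcal T(\theta)-d$ has a fixed point, that is, $\mathcal T(\theta)=-d$. Translate $I_j$ by $\theta_j/\#I_j$. Because $t_{I_j}\le\lambda_n^2$, this adds at most $2/\lambda_n$ to the left-hand side of \eqref{eta}, as required.

Let $\nu_n$ be the signed measure with mass $+1$ at $\ln\xi_n$ and at the new positions of the translated points, and mass $-1$ at $\ln\lambda_n$ and at their old positions. It is supported in $J$ and has total variation $O(\lambda_n)$. The equation $\mathcal T(\theta)=-d$ says that it annihilates all polynomials of degree at most $K$. Taylor's formula therefore gives
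\[
\Big|\int e^{-sy}\,d\nu_n(y)\Big|\le C\lambda_n^{1+2|s|}\,(2e\delta_n|s|)^{K+1}.
\]
As $\delta_n\to0$ and $K\ge(\ln\lambda_n)/40$, the right-hand side decays faster than any power of $\lambda_n$, locally uniformly in $s\in\C$.

For $l\in I$ let $\eta_l$ be the final value of $\eta_I$, and put $\xi_l'=e^{\eta_l}\xi_l$. For $\Re(s)>1/2$, absolute convergence gives
\[
\sum_l(\xi_l')^{-s}-\zeta_\Lambda(s)=\sum_{n<n_0}(\xi_n^{-s}-\lambda_n^{-s})+\sum_{n\ge n_0}\int e^{-sy}\,d\nu_n(y),
\]
and the right-hand side is entire.

\emph{Step 3: admissibility.} Put $\lambda_n'=e^{\eta_n}\lambda_n$ and $\Xi'=\{\xi_n'\}$. If $l$ and $n$ lie in different blocks, then $|\xi_l-\lambda_n|\ge1$. For large $n_0$, \eqref{eta} thus ensures $\lambda_n'<\xi_n'<\lambda_{n+1}'$ for all $n$. Moreover,
\[
\frac{F_{\Xi'}(\lambda_n')}{F_\Xi(\lambda_n)}=\prod_l\Big(1+\frac{\lambda_n(1-e^{\eta_n-\eta_l})}{\xi_l-\lambda_n}\Big),
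\]
where the factors from the block of $n$ equal $1$. For the other $l$ we have $\lambda_n/|\xi_l-\lambda_n|\le1+\xi_l$ and $\sum_l|\xi_l-\lambda_n|^{-1}\le C\lambda_n^{1/2}$. The moduli of the fractions therefore sum to at most
\[
C\lambda_n^{3/2}|\eta_n|+C\sum_l\xi_l|\eta_l| .
\]
By \eqref{eta} this is at most $1/2$ when $n_0$ is large, so the product is at least $1/2$. Now \eqref{low} gives a polynomial lower bound for $h_n(\Xi')$. Adjoining finitely many points to $\Xi'$ produces $\Lambda'$.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{tmain}
Let $L>0$, and let $Z$ be holomorphic in $\Re(s)>1/2$. The following are equivalent.

\noindent$(i)$ $Z\equiv\zeta(\,\cdot\,;T_{A,B})$ for some self-adjoint extension associated with an expression that satisfies Hypothesis \ref{h} and $\int_a^b\sqrt{r/p}\,dx=L$.

\noindent$(ii)$ $Z\equiv\zeta_\Lambda$ for some positive sequence $\Lambda$ satisfying \eqref{intro}.

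\noindent$(iii)$ $Z\equiv\zeta(\,\cdot\,;T_{0,I})$ for the periodic extension of some regular expression \eqref{imp}.
\end{theorem}
\begin{proof}
The function $\ln|1-\cos\varphi/\Delta_R(-t)|$ decays faster than any power of $t$. By Lemma \ref{lmellin},
\begin{equation}\label{phi}
\zeta(\,\cdot\,;T_{\varphi,R})\equiv\zeta(\,\cdot\,;T_{\pi/2,R}).
\end{equation}

Assume $(i)$. If the extension is coupled, \eqref{phi} and Theorem \ref{tcoupled} provide an admissible sequence. Replacing its nonpositive terms by as many distinct small positive numbers preserves admissibility, so $(ii)$ holds. If the extension is separated, $(a)$ and Lemma \ref{lsep} give $|\dot F_\Lambda(\lambda_n)|\ge c\lambda_n^{-2}$ for its spectrum. Then $(ii)$ follows from Proposition \ref{popen}.

Assume $(ii)$. By Theorem \ref{tcoupled}, $\Lambda$ is the spectrum of $T_{\pi/2,\pm I}$ for some expression \eqref{imp}. The two signs give the same spectrum because $\Delta_{-I}=-\Delta_I$. Hence \eqref{phi} gives $(iii)$. Finally, $(iii)$ is a special case of $(i)$.
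\end{proof}

\section{Analytic continuation of the spectral \texorpdfstring{$\zeta$}{zeta}-function}\label{s5}

By $(b)$, the $\zeta$-functions of two extensions differ by a function holomorphic in $\Re(s)>0$. The singularities in this half-plane thus depend only on $\tau$, and they admit a simple description. For a finite positive measure $m$ on $[1,\infty)$ put
\[
\cL_m(s)=\int t^{1-2s}\,dm(t),\quad\Re(s)\ge1/2,\qquad\text{and}\qquad
\chi(s)=\frac2\pi\,s(2s-1)\tan(\pi s).
\]
The function $\chi$ is holomorphic and has no zeros in $0<\Re(s)<1$.

\begin{theorem}\label{tlaplace}
$(i)$ Assume Hypothesis \ref{h}. There is a finite positive measure $m$ such that, for every extension, $(2s-1)\zeta(s;T_{A,B})-\chi(s)\cL_m(s)$ continues holomorphically to $0<\Re(s)<1$.

\noindent$(ii)$ Let $L>0$ and let $m$ be any finite positive measure on $[1,\infty)$. There is a regular expression \eqref{imp} such that, for every extension, $(2s-1)\zeta(s;T_{A,B})+\cL_m(s)$ continues holomorphically to $\Re(s)>0$. The eigenvalue counting functions satisfy
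\begin{equation}\label{count}
N(k^2)=n(k)+O(1),\qquad n(k):=\frac L\pi k+\int\min(k,t)\,dm(t).
\end{equation}
\end{theorem}
\begin{proof}
$(i)$ Adding a constant to $\tau$ changes the $\zeta$-function by a function holomorphic in $\Re(s)>-1/2$. We may therefore consider $T_{\pi/2,R}$ with a normalized discriminant $\Delta$. Let $u=\Im\Theta$ as in Theorem \ref{tA1}. Then $\ln\Delta(-y^2)=u(iy)+O(1)$. By Lemma \ref{lmellin}, up to a function holomorphic in $\Re(s)>0$, the $\zeta$-function equals
\[
\frac{2s\sin(\pi s)}\pi\int_1^\infty y^{-2s-1}u(iy)\,dy .
\]
By \eqref{herg},
\[
u(iy)=\Theta'(0)y-\frac{2y^3}\pi\int_0^\infty\frac{u(t)\,dt}{t^2(t^2+y^2)},
\]
and the last term is $O(y^3)$ at $0$. For $1/2<\Re(s)<1$ one has $\int_0^\infty y^{2-2s}(t^2+y^2)^{-1}dy=-\pi t^{1-2s}/(2\cos(\pi s))$. Hence, up to a function holomorphic in $\Re(s)<1$,
\[
\int_1^\infty y^{-2s-1}u(iy)\,dy=\frac{\Theta'(0)}{2s-1}+\frac1{\cos(\pi s)}\int_0^\infty t^{-2s-1}u(t)\,dt .
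\]
Since $u$ vanishes near $0$, the claim follows with $dm=t^{-2}u(t)\,dt$ on $[1,\infty)$.

$(ii)$ For $y,t>0$,
\[
\int_0^t\ln|1-y^2/k^2|\,dk=(t+y)\ln(t+y)+(t-y)\ln|t-y|-2t\ln t .
\]
The right-hand side vanishes at $y=0$, increases with $y$, and tends to $0$ as $t\to\infty$. Consequently $\int_0^\infty\ln|1-y^2/k^2|\,dn(k)\ge0$ for all $y>0$.

Define $k_j$ by $n(k_j)=j$, and define $\lambda_j\in(k_j^2,k_{j+1}^2)$ by $1/\lambda_j=\int_{k_j}^{k_{j+1}}k^{-2}dn(k)$. Since $n(k)/k\to L/\pi$, we have $\Lambda\in\cS_L$. The function $x\mapsto\ln|1-k_l^2x|$ is concave on each side of $k_l^{-2}$. Jensen's inequality on each interval $(k_j,k_{j+1})$ gives
\[
\ln|F_\Lambda(k_l^2)|\ge\int_{k_1}^\infty\ln|1-k_l^2/k^2|\,dn(k)
\ge-\int_0^{k_1}\ln(k_l^2/k^2)\,dn(k)=-2\ln k_l-C .
\]
Thus $\Lambda$ becomes admissible after finitely many points are adjoined. Theorem \ref{tcoupled} and $(b)$ yield an expression \eqref{imp} satisfying \eqref{count}. Up to a function holomorphic in $\Re(s)>0$, its $\zeta$-functions equal
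\[
\int_1^\infty k^{-2s}\,dn(k)=\frac{L/\pi+\cL_m(1/2)-\cL_m(s)}{2s-1}.\qedhere
\]
\end{proof}

Part $(i)$ of the next corollary holds for every quasi-regular operator and takes the place of \cite[Lemma 4.4]{FPS24}. Part $(iii)$ shows that the power saving assumed in that lemma is also necessary.

\begin{corollary}\label{cor}
Assume Hypothesis \ref{h}, and let $Y(s)=(2s-1)\zeta(s;T_{A,B})$.

\noindent$(i)$ $Y$ extends continuously to $\Re(s)\ge1/2$, with $Y(1/2)=L/\pi$. In particular, the only possible pole of the $\zeta$-function on $\Re(s)=1/2$ is a simple pole at $s=1/2$.

\noindent$(ii)$ If $0\le\sigma<1/2$ and $Y$ continues analytically along the real segment $(\sigma,1/2]$, then it continues to the half-plane $\Re(s)>\sigma$.

\noindent$(iii)$ The point $s=1/2$ is a pole if and only if, for some $\eps>0$,
\begin{equation}\label{ass}
-\frac d{dz}\ln F_{A,B}(z)=\frac{iL}2z^{-1/2}+O\big(|z|^{-1/2-\eps}\big),\qquad z\to\infty,
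\end{equation}
in closed sectors that omit the positive axis. Here $\Im z^{1/2}>0$.
\end{corollary}
\begin{proof}
Continuity follows from Theorem \ref{tlaplace}$(i)$, and the value at $1/2$ follows from $(b)$. Part $(ii)$ follows from Landau's theorem that the Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Ch.~II, Sect.~5]{Wi41}.

If \eqref{ass} holds, we may take $\eps<1/2$. Then $\ln|F_{A,B}(-t)|=Lt^{1/2}+O(t^{1/2-\eps})$, and Lemma \ref{lmellin} gives the pole. Conversely, if $1/2$ is a pole, Landau's theorem gives $\int_1^\infty t^{2\eps-2}u(t)\,dt<\infty$ for some $\eps\in(0,1/2)$. By \eqref{herg}, $\Theta(k)=Lk+O(|k|^{1-2\eps})$ in closed sectors of $\C_+$. Since $\ln\Delta(k^2)=-i\Theta(k)+O(1)$ there, Cauchy's estimate gives \eqref{ass} for $\Delta$. A translation of $z$ does not affect \eqref{ass}. By $(b)$, passing to another extension changes its left-hand side by $O(1/|z|)$.
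\end{proof}

\section{Examples}\label{s6}

\subsection{Logarithmic corrections to Weyl's law}
Let $\gamma>0$ and $d\in\R\setminus\{0\}$. \emph{An operator satisfying Hypothesis \ref{h} with eigenvalues}
\begin{equation}\label{log}
\lambda_n=(\pi n/L)^2\big[1-d(\ln n)^{-\gamma}+o((\ln n)^{-\gamma})\big]
\end{equation}
\emph{exists if and only if $d>0$.}

For $d>0$, apply Theorem \ref{tlaplace}$(ii)$ to the measure on $[e,\infty)$ with $m([t,\infty))=\frac{dL}{2\pi}(\ln t)^{-\gamma}$. Then $n(k)=\frac L\pi k\big[1+\frac d2(\ln k)^{-\gamma}(1+o(1))\big]$, which gives \eqref{log}. For this operator
\[
\zeta(s;T_{A,B})=\frac1{2s-1}\Big[h(s)-\frac{\gamma dL}{2\pi}E_{\gamma+1}(2s-1)\Big],
\]
where $h$ is holomorphic in $\Re(s)>0$ and $E_{\gamma+1}$ is the generalized exponential integral \cite[Sect.~8.19]{DLMF}. Thus $s=1/2$ is a branch point. By Corollary \ref{cor}$(iii)$, \cite[Assumption 4.3]{FPS24} fails for every extension of this regular expression. This answers the question in \cite[Sect.~6]{FPS24}.

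On the other hand, \eqref{log} implies
\[
\ln|F_{A,B}(-y^2)|=\int_1^\infty\frac{y^2N(t)\,dt}{t(t+y^2)}+O(\ln y)=Ly\Big[1+\frac d2(\ln y)^{-\gamma}(1+o(1))\Big].
\]
Since $u(iy)\ge Ly$, fact $(b)$ shows that the left-hand side is at least $Ly-O(\ln y)$. This excludes $d<0$.

\subsection{Natural boundaries and multiple poles}
Fix $\sigma\in(0,1/2]$, and let $m$ have mass $2^{-j}t_j^{2\sigma-1}$ at $t_j=e^{2^j}$, $j\in\N$. Then
\[
\cL_m(s)=\sum_{j=1}^\infty2^{-j}\big(e^{2\sigma-2s}\big)^{2^j}.
\]
By Hadamard's gap theorem, the line $\Re(s)=\sigma$ is a natural boundary for all $\zeta$-functions of the resulting regular expression. For $\sigma=1/2$ they admit no continuation at all beyond their half-plane of convergence. For $\sigma<1/2$ and $l\in\N$, the choice $dm=t^{2\sigma-2}(\ln t)^{l-1}dt$ gives instead a pole of order $l$ at $s=\sigma$.

\subsection{An obstruction for separated boundary conditions}
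Under Weyl's law, the condition $\sum_n\lambda_n^{-2}|\dot F_\Lambda(\lambda_n)|^{-1}<\infty$ characterizes the Dirichlet spectra of strings of finite length and mass; see \cite{Kr52,Ec14}. In view of Theorem \ref{tdisc}, one might expect it to suffice for Sturm--Liouville operators as well. It does not.

Let $\Lambda\in\cS_{2\pi}$ consist of the numbers $n^2$ and $n^2+n^{-14}$, $n\in\N$, and of nine distinct points of $(0,1)$. Put $S(z)=\sin(\pi\sqrt z)/(\pi\sqrt z)$, so that $|\dot S(n^2)|=1/(2n^2)$. Comparing the products for $F_\Lambda$ and $S^2$ gives
\begin{equation}\label{ex}
|\dot F_\Lambda(\lambda_j)|\asymp1,\qquad F_\Lambda(-y^2)\asymp y^{18}S(-y^2)^2\quad(y\ge1).
\end{equation}
In particular, the series above converges.

\begin{proposition}\label{pobs}
This sequence is not the spectrum of $T_{\alpha,\beta}$ for any $\tau$ satisfying Hypothesis \ref{h}.
\end{proposition}
\begin{proof}
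Suppose that it is. By $(a)$ we may take $\tau$ regular. Define $x_*$ by $\int_a^{x_*}\sqrt{r/p}=\pi$. For $a<x<x_*$ let $f(z)$ be either $\phi_a(z,x)$ or $\phi_a^{[1]}(z,x)$. By Lemma \ref{lsep} and \eqref{ex}, $|f(n^2)|\le Cn^4$, with $C$ independent of $x$.

The function $f$ is a characteristic function of a problem on $(a,x)$. By $(b)$ and $(c)$, $f(k^2)$ has exponential type $\int_a^x\sqrt{r/p}<\pi$. Here we use that $r/p>0$ a.e. Cartwright's theorem \cite[Sect.~10.2]{Bo54} states that a function of type less than $\pi$ which is bounded on $\Z$ is bounded on $\R$. Applied to $f$ divided by two of its linear factors, it yields $|f(k^2)|\le C_x(1+|k|)^4e^{\pi|\Im k|}$.

Hence $f(z)/(z^4S(z))$ tends to zero on the circles $|z|=(n+1/2)^2$ and equals the sum of its principal parts. Uniformly in $x$, the principal part at $0$ has bounded coefficients and the residue at $n^2$ is $O(n^{-2})$. Therefore
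\[
|f(-y^2)|\le Cy^8S(-y^2),\qquad y\ge1,
\]
with $C$ independent of $x$. By continuity this also holds at $x=x_*$. The same argument applies to $\phi_b$ as $x\downarrow x_*$. Evaluating the Wronskian at $x_*$ gives $F_\Lambda(-y^2)\le Cy^{16}S(-y^2)^2$, which contradicts \eqref{ex}.
\end{proof}

\section{Concluding remarks}

Theorem \ref{tmain} settles which singularities a spectral $\zeta$-function can have under Hypothesis \ref{h}. It also shows that all of them occur already for regular periodic problems, with coefficients $w^{\pm1}\in L^2$.

We have not determined the exact set of separated spectra. Their $\zeta$-functions are described here only modulo entire functions, and we do not claim that every class in Theorem \ref{tmain} contains a separated one. By Proposition \ref{pobs}, the natural candidate for an exact description is false. The method of Section \ref{s3} does not apply to this problem, because the translation flow moves the Dirichlet eigenvalues.

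\appendix
\section{Basics of the inverse theory of Hill's equation}\label{app}

Given heights $H_n\ge0$, $n\in\N$, the associated comb is the domain
\[
\C_+\setminus\bigcup_{n\in\Z\setminus\{0\}}\{\pi n+iy:0<y\le H_{|n|}\}.
\]
If $\Delta\in\cD_L$ is normalized, then $\Delta-t$ has only real zeros for $|t|<1$ by Lemma \ref{lzeros}, and also for $t=\pm1$ by Hurwitz's theorem. These zeros are nonnegative. The representation theorem of \cite{MO75} (see also \cite[Sect.~3.4]{Ma86}) therefore applies to $\Delta(k^2)$.

\begin{theorem}\label{tA1}
Let $\Delta\in\cD_L$ be normalized, and let $\cosh H_n=|\Delta(c_n)|$. Then $\Delta(k^2)=\cos\Theta(k)$, where $\Theta$ maps $\C_+$ conformally onto the comb, preserves the positive imaginary axis, and satisfies $\Theta(0)=0$.
\end{theorem}

The function $u=\Im\Theta=\ln|\Delta(k^2)+(\Delta(k^2)^2-1)^{1/2}|$ is continuous up to $\R$. On $\R$ it is even and vanishes near $0$. Since $\ln\Delta(-y^2)\sim Ly$, the Herglotz representation of $\Theta$ reads
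\begin{equation}\label{herg}
\Theta(k)=Lk+\frac{2k}\pi\int_0^\infty\frac{u(t)\,dt}{t^2-k^2},\qquad\int_0^\infty\frac{u(t)}{t^2}\,dt<\infty .
\end{equation}

The next statement combines the existence theorem of \cite{MO75} with the parametrization of isospectral potentials by Dirichlet data and with Dubrovin's equations. See \cite[Sect.~3.4]{Ma86}, \cite{MvM75,Tr77}, and \cite[Ch.~1]{GH03}.

\begin{theorem}\label{tA2}
Suppose that exactly $g$ heights are positive, $1\le g<\infty$. Let $\Theta$ map $\C_+$ conformally onto the comb, with $\Theta(0)=0$ and $\Theta(k)\sim Lk$ at infinity. Then $\Delta(z)=\cos\Theta(\sqrt z)$ is entire, and $|\Delta|>1$ on $(0,\infty)$ precisely in $g$ gaps $(E_j^-,E_j^+)$, with $0<E_1^-<E_1^+<\dots<E_g^+$. With $D(z)=\prod_j(z-E_j^-)(z-E_j^+)$, one has
\[
\Theta'(k)=\frac{L\,P(k^2)}{D(k^2)^{1/2}},\qquad\int_{E_j^-}^{E_j^+}\frac{P(\lambda)\,d\lambda}{|\lambda D(\lambda)|^{1/2}}=0,\quad1\le j\le g,
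\]
for a monic polynomial $P$ of degree $g$. For $\omega\in(\R/2\pi\Z)^g$ put
\[
\mu_j=E_j^-+(E_j^+-E_j^-)\sin^2(\omega_j/2),\qquad
f_j(\mu)=\Big[\mu\prod_{i\ne j}(\mu-E_i^-)(\mu-E_i^+)\Big]^{1/2}.
\]
For every solution of
\begin{equation}\label{dub}
\frac{d\omega_j}{dx}=\frac{2f_j(\mu_j)}{\prod_{i\ne j}|\mu_j-\mu_i|},\qquad1\le j\le g,
\end{equation}
there is a smooth real $L$-periodic potential $Q$ such that $-d^2/dx^2+Q$ has discriminant $\Delta$ and lowest periodic eigenvalue $0$. Its Dirichlet eigenvalues on $(x,x+L)$ are $\mu_1(x),\dots,\mu_g(x)$ together with the double zeros of $\Delta^2-1$.
\end{theorem}

\end{document}
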